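\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amscd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\newcommand\cL{\mathcal{L}}\newcommand\cM{\mathcal{M}}\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}\newcommand\cS{\mathcal{S}}\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}\newcommand\cY{\mathcal{Y}}
\renewcommand\AA{\mathbb{A}}\newcommand\CC{\mathbb{C}}\newcommand\GG{\mathbb{G}}
\newcommand\NN{\mathbb{N}}\newcommand\PP{\mathbb{P}}\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}\newcommand\ZZ{\mathbb{Z}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Proj}{\operatorname{Proj}}
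\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\ld}{\operatorname{ld}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\K}{\mathrm{K}}\newcommand{\CY}{\mathrm{CY}}\newcommand{\KSBA}{\mathrm{KSBA}}

\begin{document}

\title{Non-existence of good moduli spaces at the Calabi--Yau wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the K-moduli stack and the KSBA moduli stack of degree $d$ hypersurfaces in $\PP^n$ are not the two sides of a wall. No moduli stack of polarized pairs containing both admits a separated good moduli space, whatever singularities it allows. This holds for surfaces of degree $8,12,16,\dots$ in $\PP^3$, and in all but six of the cases with $n\ge 4$ and $d>n+1$. In the same cases, and also when $d=n+1\ge4$, the S-equivalence classes of Calabi--Yau degenerations do not form an algebraic space.
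\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that the two natural modular compactifications of the space of hypersurfaces cannot, in general, be placed in one stack with a separated good moduli space. In \cite{AS}, Alper and Smyth constructed, without Geometric Invariant Theory, diagrams
\[
\begin{CD}
\cM^- @>>> \cM @<<< \cM^+\\
@VVV @VVV @VVV\\
M^- @>>> M @<<< M^+
\end{CD}
\]
in which the upper arrows are open immersions of moduli stacks and the lower row consists of their proper good moduli spaces. Such diagrams are now the standard form of a modular wall crossing. They describe the first steps of the log minimal model program for $\overline{M}_g$ \cite{AFS} and the variation of K-moduli spaces \cite{ADL1}. For stacks of finite type, the existence of a separated $M$ is reduced in \cite{AHLH} to two valuative criteria.

For pairs $(X,D)$, the most basic wall is the one where $K_X+D$ changes sign. Fix $d\ge n+1$, set $c=(n+1)/d$, and let $\cP$ be the stack of pairs $(\PP^n,cS)$ with $S$ smooth of degree $d$. Let $\cP^{\CY}$ be its closure in the stack of boundary polarized Calabi--Yau pairs of \cite{ABB}. It has open substacks
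\[
\cP^{\K}\subseteq \cP^{\CY}\supseteq \cP^{\KSBA},
\]
on which $(X,(c-\epsilon)S)$ is K-semistable, respectively $(X,(c+\epsilon)S)$ is KSBA-stable, for $0<\epsilon\ll1$. The stack $\cP^{\CY}$ satisfies both valuative criteria in every dimension \cite[Theorem 1.1]{ABB}, but it need not be of finite type. For $n=2$, it is exhausted by open substacks of finite type with separated good moduli spaces. This yields the wall crossing conjectured in \cite{ADL1}; see \cite{ABB}, and \cite{BL} for arbitrary surface pairs.

We consider $n\ge3$, and degrees satisfying
\begin{equation}\tag{$*$}
d>n+1,\quad\text{and either}\quad 4\mid d\quad\text{or}\quad \lfloor d/4\rfloor>d/(n+1).
\end{equation}
For $n=3$, this means $d=8,12,16,\dots$. For $n\ge4$, it holds for all $d>n+1$ unless $(n,d)$ is one of $(4,6)$, $(4,7)$, $(4,10)$, $(4,11)$, $(4,15)$, $(5,7)$.

By a \emph{wall} we mean a stack of finite type carrying a flat family of polarized pairs which extends the families over $\cP^{\K}$ and $\cP^{\KSBA}$ (Definition \ref{def-wall}). Its other members may have arbitrary singularities. Our main result is proved in Section 3.

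\begin{thmA}
Let $n\ge3$.
\begin{enumerate}
\item If $(*)$ holds, then no wall admits a separated good moduli space. Neither does any open substack of finite type of $\cP^{\CY}$ which contains $\cP^{\K}$ and $\cP^{\KSBA}$.
\item If $(*)$ holds or $d=n+1$, then every morphism from $\cP^{\CY}$, or from its seminormalization, to an algebraic space identifies two pairs which are not S-equivalent. In particular, there is no asymptotically good moduli space in the sense of \cite{ABB}.
\end{enumerate}
\end{thmA}

The closest earlier work is an announcement in the introduction of \cite{ABB}, recalled in \cite[\S1.4]{BL}. It says that there is no moduli space of S-equivalence classes for degenerations of cones over principally polarized abelian surfaces. The phenomenon in part (2) is therefore due to those authors, and part (2) shows that it occurs when the ambient variety is $\PP^n$ itself.

Part (1) is a statement of a different kind. It says that the failure cannot be repaired by discarding some degenerations, or by admitting worse ones. Blum and Liu expect a projective scheme which receives morphisms from the K-moduli and KSBA moduli spaces in every dimension \cite[\S1.4]{BL}. Theorem A is compatible with this, but shows that such a scheme is not the good moduli space of a wall.

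We do not settle the degrees excluded by $(*)$. Some restriction is needed, since a moduli space exists for quintic surfaces \cite{ABB}. We also do not address chains of several wall crossings.

To handle arbitrary walls, we prove a general result on Calabi--Yau pairs in any moduli stack. It is phrased in terms of their \emph{limits}, which are the normalized components of their crepant isotrivial degenerations (Definition \ref{def-limit}). Section 2 is devoted to the following.

\begin{thmB}
Let $\cV$ be a stack of polarized pairs which admits a separated good moduli space. Then there is an open substack $\cV'\subseteq\cV$ with a separated good moduli space $\cV'\to V'$ such that:
\begin{enumerate}
\item $\cV'$ contains every Calabi--Yau point of $\cV$.
\item Two Calabi--Yau points with the same image in $V'$ have a common limit.
\end{enumerate}
\end{thmB}

\subsection*{Sketch of proof}
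The obstruction comes from quartic surfaces singular along two skew lines, which appear in Shah's classification \cite{Sha}. Such a quartic is defined by a form $F(x_0,x_1;y_0,y_1)$ of bidegree $(2,2)$. If the curve $Z=\{F=0\}\subset\PP^1\times\PP^1$ is smooth, then it has genus one and carries two line bundles $L_1,L_2$ of degree two. Projective space degenerates to a cone over the quartic, and we make two observations about these cones.
\begin{enumerate}
\item[($\star$)] If $Z$ is smooth, then every limit of the cone remembers $Z$ and the subgroup of $\Pic^0(Z)$ generated by $L_1\otimes L_2^{-1}$.
\item[($\star\star$)] If $Z$ is a union of two conics meeting transversally, then the cone has a degeneration which does not depend on $Z$.
\end{enumerate}
Fixing $Z$ and varying $L_1\otimes L_2^{-1}$ gives a complete curve of cones. These curves are the fibers of a conic bundle, and ($\star\star$) applies along a singular fiber. A moduli space would have to contract the singular fiber, and hence the nearby fibers, which is forbidden by ($\star$).

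A wall need not contain the degeneration in ($\star\star$), so part (1) needs one more step. We exhibit a single KSBA-stable pair which cannot be separated from any member of a one-parameter family of K-semistable pairs. Separatedness then forces the same contraction.

\subsection*{Notation}
We work over $\CC$. Algebraic spaces are quasi-separated and locally of finite type, and points are $\CC$-points. We write $\Theta=[\AA^1/\GG_m]$. For singularities of pairs we follow \cite{KM,Kol1}. We use freely that products of lc pairs are lc, and that slc is an open condition in proper flat families of pairs whose log canonical divisor is $\QQ$-Cartier \cite[Chapters 2 and 4]{Kol2}.

A \emph{Calabi--Yau pair} is a projective slc pair $(X,D)$ with $K_X+D\sim_\QQ0$. Its normalization is written $(Y,\Delta)$, where $\Delta$ includes the conductor. We write $\ld(v)$ for the log discrepancy of a valuation $v$ with respect to $(Y,\Delta)$; it is zero for the trivial valuation. Two points of $\cP^{\CY}$ are \emph{S-equivalent} if they degenerate to a common point along morphisms $\Theta\to\cP^{\CY}$.

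\begin{defn}\label{def-wall}
Fix $n$ and $c\in\QQ_{>0}$. A \emph{stack of polarized pairs} is an algebraic stack $\cV$ of finite type with affine diagonal, together with
\begin{itemize}
\item a flat projective morphism $f:\cX\to\cV$ of relative dimension $n$,
\item an $f$-ample line bundle $\cL$, and
\item a closed substack $\cS\subset\cX$, flat over $\cV$ of relative dimension $n-1$.
\end{itemize}
A point $p$ of $\cV$ is a \emph{Calabi--Yau point} if $(\cX_p,c[\cS_p])$ is a Calabi--Yau pair, where $[\cS_p]$ is the associated $(n-1)$-cycle.

A \emph{wall} is a stack of polarized pairs with morphisms $\cP^{\K}\to\cV\leftarrow\cP^{\KSBA}$ which agree on $\cP$. We require that if $p$ is the image of $(X,cS)$, then $(\cX_p,[\cS_p])\cong(X,S)$ and $\cL_p$ is $\QQ$-linearly equivalent to a multiple of $S$.\footnote{The two morphisms need not be open immersions. The proof uses them only on families of hypersurfaces in $\PP^n$ and on the families of weighted complete intersections in Section 3, where the divisor is visibly flat.}
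\end{defn}

\section{Proof of Theorem B}

\subsection*{Degenerations of Calabi--Yau pairs}
Let $(X,D)$ be a Calabi--Yau pair and $L$ an ample line bundle on $X$. Let $(\cY,\cL)\to\AA^1=\Spec\CC[t]$ be a normal ample test configuration for $Y$ and a power of $L$. We use the same letters for its compactification over $\PP^1$, which is trivial over $\PP^1\smallsetminus0$. Let $\Delta_\cY$ be the closure of $\Delta\times\GG_m$, and write $\cY_0=\sum k_WW$.

The restriction $v_W$ of $k_W^{-1}\ord_W$ to the function field of the relevant component of $Y$ is trivial or a multiple of a divisorial valuation. By \cite[\S4]{BHJ},
\begin{equation}\label{eq-gauss}
\ord_W\Big(\sum_e h_et^e\Big)=k_W\min_e\big(v_W(h_e)+e\big),
\end{equation}
and $W$ has log discrepancy $k_W(\ld(v_W)+1)$ with respect to $(Y\times\PP^1,\Delta\times\PP^1)$. Since $K_Y+\Delta\sim_\QQ0$, we obtain
\begin{equation}\label{eq-disc}
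K_{\cY/\PP^1}+\Delta_\cY\sim_\QQ\sum_W\big(k_W\ld(v_W)+k_W-1\big)W.
\end{equation}

\begin{defn}\label{def-limit}
The test configuration is \emph{crepant} if $k_W=1$ and $\ld(v_W)=0$ for every $W$. A \emph{limit} of $(X,D,L)$ is the normalization of a component $W$ of a crepant test configuration, polarized by $\cL$. Limits are considered up to isomorphism and up to taking powers of the polarization. Points $(X,cS)$ of $\cP^{\CY}$ are always polarized by a multiple of $S$.
\end{defn}

The following is a form of the description of test configurations in \cite[\S4]{ABB}.

\begin{lem}\label{lem-sequiv}
S-equivalent points of $\cP^{\CY}$ have a common limit.
\end{lem}

\begin{proof}
Let $(\cX,c\cS)\to\AA^1$ be given by a morphism $\Theta\to\cP^{\CY}$. It suffices to show that every normalized component of $\cX_0$ is a limit of the general fiber. As $\cX_0$ is reduced, the normalization $\cY\to\cX$ is an isomorphism at the generic points of $\cX_0$. Thus $k_W=1$ for all $W$, and $\cY_0$ and $\cX_0$ have the same normalized components.

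The pair $(\cY,\Delta_\cY+\cY_0)$ is lc by inversion of adjunction, and $K_\cY+\Delta_\cY\sim_\QQ0$ over $\AA^1$. By \eqref{eq-disc}, on each connected component of $\cY$ we have $\sum\ld(v_W)W=a\cY_0$ for some $a\ge0$. The pair is then crepant birational to $(Y\times\AA^1,\Delta\times\AA^1+(1+a)Y\times0)$, so log canonicity forces $a=0$.
\end{proof}

\subsection*{The weight of a degeneration}
Let $\cV$ be a stack of polarized pairs. Choose $n+2$ integers $j$ so large that $\cL^j$ and $\cL^j|_\cS$ have no higher cohomology on the fibers. Choose $\rho_j\in\QQ$ such that, for every polynomial $\Phi$ of degree at most $n+1$, the sum $\sum\rho_j\Phi(j)$ is the coefficient of $\Phi$ in degree $n$. Define
\[
\lambda=n!\sum_j\rho_j\Big(c\det f_*(\cL^j|_\cS)-2\det f_*\cL^j\Big)\in\Pic(\cV)\otimes\QQ .
\]
Given $\theta:\Theta\to\cV$, let $\bar\theta:\PP^1\to\cV$ be its composite with the morphism $\PP^1\to\Theta$ defined by the divisor $0$. Set $\mu(\theta)=\deg\bar\theta^*\lambda$.

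At a Calabi--Yau point, $\mu$ is a multiple of the logarithmic Donaldson--Futaki invariant, whose non-negativity is due to Odaka and Odaka--Sun \cite{Oda,OS}. We need the case of equality with no assumption on the special fiber, so we give the computation, following \cite{BHJ}.

\begin{prop}\label{prop-weight}
If $\theta(1)$ is a Calabi--Yau point, then $\mu(\theta)\ge0$. If equality holds, then the normalization of each irreducible component of $(\cX_{\theta(0)})_{\mathrm{red}}$, polarized by $\cL_{\theta(0)}$, is a limit of $\theta(1)$.
\end{prop}

\begin{proof}
In this proof, $\cX,\cS,\cL$ denote the pullbacks to $\PP^1$, and $(X,L)$ is the fiber over $1$. By flatness, $\cX$ is reduced of pure dimension $n+1$. Let $\nu:\cY\to\cX$ be the normalization, and let $\Gamma\subset\cY$ be the closure of the conductor divisor of the general fibers.

Since $X$ is nodal in codimension one, the $n$-cycle of the sheaf $\nu_*\cO_\cY/\cO_\cX$ is $\frac12\nu_*\Gamma+\sum l_{W'}W'$. Here $W'$ runs over the components of $\cX_0$, and $l_{W'}\ge0$ vanishes exactly when $\nu$ is an isomorphism over the generic point of $W'$. We have
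\[
\deg\det f_*\cL^j=\chi(\cX,\cL^j)-\chi(X,L^j).
\]
By the two-term Riemann--Roch formula for normal varieties \cite[Appendix A]{BHJ}, the coefficient of $j^n$ in this polynomial is
\[
-\frac1{2\,n!}\Big((K_{\cY/\PP^1}+\Gamma)\cdot\cL^n+2\sum l_{W'}\,W'\cdot\cL^n\Big).
\]
Similarly, the coefficient of $j^n$ in $\deg\det f_*(\cL^j|_\cS)$ is $[\cS]\cdot\cL^n/n!$. Every component of $\cS$ dominates $\PP^1$. Hence \eqref{eq-disc} gives
\[
\mu(\theta)=\sum_W\big(k_W\ld(v_W)+k_W-1\big)\,W\cdot\cL^n+2\sum_{W'}l_{W'}\,W'\cdot\cL^n .
\]
The intersection numbers are positive and their coefficients are non-negative, so $\mu(\theta)\ge0$. If $\mu(\theta)=0$, then $\cY$ is crepant and every $l_{W'}$ vanishes. Each $W'$ is then the image of a component $W$ under a finite birational morphism.
\end{proof}

\subsection*{The semistable locus}

\begin{proof}[Proof of Theorem B]
Let $\phi:\cV\to V$ be the good moduli space. Replace $\lambda$ by a positive multiple which is a line bundle. Let $\cV'$ be the open substack of points at which $\phi^*\phi_*\lambda^j\to\lambda^j$ is surjective for some $j>0$. By \cite[Theorem 11.5]{Alp}, applied \'etale locally on $V$, the stack $\cV'$ has a good moduli space $V'$ which is open in $\Proj_V\bigoplus_j\phi_*\lambda^j$. In particular, $V'$ is separated.

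Suppose that $p\notin\cV'$. By \cite[Theorem 4.12]{AHR}, over an \'etale neighborhood of $\phi(p)$ the stack $\cV$ has the form $[U/G]$, with $U$ affine and $G$ reductive. Choose a non-zero point over $p$ in the total space of $\lambda^{-1}|_U$. Every invariant function vanishing on the zero section vanishes at this point, so its orbit closure meets the zero section. By the Hilbert--Mumford--Kempf theorem \cite[Theorem 1.4]{Kem}, some one-parameter subgroup drives it into the zero section.

This gives $\theta:\Theta\to\cV$ with $\theta(1)=p$, and a section of $\bar\theta^*\lambda^{-1}$ vanishing exactly at $0$. Thus $\mu(\theta)<0$, and Proposition \ref{prop-weight} shows that $p$ is not a Calabi--Yau point. This proves (1).

Now let $p_1,p_2$ be Calabi--Yau points with the same image in $V'$, and let $p_0$ be the closed point of that fiber of $\cV'\to V'$. The same two theorems give $\theta_i:\Theta\to\cV'$ with $\theta_i(1)=p_i$ and $\theta_i(0)=p_0$. Choose a local section of some $\phi_*\lambda^j$ which does not vanish at $p_0$. Since $\phi\circ\theta_i$ is constant, it pulls back to a section on $\Theta$. This section is non-zero at the closed point, hence everywhere. Therefore $\mu(\theta_i)=0$. By Proposition \ref{prop-weight}, any normalized component of $(\cX_{p_0})_{\mathrm{red}}$ is a limit of both $p_1$ and $p_2$.
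\end{proof}

\section{Proof of Theorem A}

Throughout this section, $n\ge3$, $m=n-3$, and either $(*)$ holds or $d=n+1$.

\subsection*{General facts}
We need the classical rigidity lemma for a target which may be neither a scheme nor separated.

\begin{lem}\label{lem-rigid}
Let $\pi:B\to C$ be a projective morphism from a smooth surface onto a smooth connected curve, with reduced connected fibers. Let $g:B\to V$ be a morphism to an algebraic space. If $g$ is constant on one fiber $B_0$, then it is constant on the general fiber.
\end{lem}

\begin{proof}
Let $C_j$ be the $j$-th infinitesimal neighborhood of $0\in C$, and let $B_j=\pi^{-1}(C_j)$. Choose an affine \'etale neighborhood $U$ of the point $g(B_0)$. The constant map $B_0\to U$ extends to a lift $B_j\to U$ of $g|_{B_j}$. Since $H^0(\cO_{B_j})=H^0(\cO_{C_j})$, this lift factors through $C_j$.

Hence $g^*\Omega_V\to\Omega_{B/C}$ vanishes on every $B_j$, and so on a neighborhood of $B_0$. By properness, this neighborhood contains the general fiber. That fiber is a smooth connected curve on which $g$ has zero differential.
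\end{proof}

\subsection*{Cones}
Let $R=\CC[x_0,x_1,y_0,y_1]$, with the variables in degree one.

\begin{defn}
A graded $R$-algebra $A$ is \emph{admissible} if:
\begin{itemize}
\item $A$ is a three-dimensional complete intersection, generated over $R$ by elements of degree two, and $\dim A/(x,y)\le1$;
\item the degrees of the generators of $A$ over $\CC$ and the degrees of the relations have the same sum;
\item $\Spec A$ is slc.
\end{itemize}
\end{defn}

\begin{lem}\label{lem-admissible}
The following algebras are admissible, where $w,q_1,q_2$ have degree two.
\begin{enumerate}
\item $R/(F)$, where $F$ has bidegree $(2,2)$ and defines a smooth or nodal curve $Z\subset\PP^1\times\PP^1$.
\item $R[w]/(Q,w^2+h)$, where $Q$ is a non-degenerate bilinear form, and $h$ has bidegree $(2,2)$ and cuts out a divisor with multiplicities at most two on the curve $\{Q=0\}\subset\PP^1\times\PP^1$.
\item $A_\infty=R[q_1,q_2]/(x_0y_1,\,x_1y_0,\,q_1q_2)$.
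\end{enumerate}
\end{lem}

\begin{proof}
Only the last condition needs an argument. Blow up the origin in each factor of $\AA^4=\AA^2_x\times\AA^2_y$. The result is the total space of $\cO(-1,0)\oplus\cO(0,-1)$ over $\PP^1\times\PP^1$, with exceptional divisors $D_x$ and $D_y$.

In case (1), the crepant pullback of $\{F=0\}$ is the sum of $D_x$, $D_y$ and the preimage of $Z$. This is a reduced normal crossing divisor. Thus $(\AA^4,\{F=0\})$ is lc, and $\{F=0\}$ is slc by adjunction.

In case (2), the strict transform of the quadric cone $\{Q=0\}\subset\AA^4$ is a small resolution. On it, $h$ defines a normal crossing divisor with multiplicities at most two. So $(\{Q=0\},\frac12\{h=0\})$ is lc. The double cover is Cohen--Macaulay, nodal in codimension one, and crepant over this pair. It is slc by \cite[Proposition 5.20]{KM}.

In case (3), the spectrum is a product of three nodes.
\end{proof}

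For an admissible algebra $A$, set
\[
X(A)=\Proj A[z_1,\dots,z_m,s],\qquad \deg z_i=1,\quad\deg s=4 .
\]
This has dimension $n$. For $G\in A[z,s]$ of degree $d$, write $S_G=\{G=0\}$.

The group $\GG_m$ acts freely on the cone $\Spec A\times\AA^{m+1}$ outside $\{x=y=z=0\}$, which has codimension at least two. It follows that $\omega_{X(A)}=\cO(-n-1)$. It also follows, by \cite[Proposition 5.20]{KM} applied to slices of the action, that a pair on $X(A)$ is slc if its pullback to the punctured cone is slc.

Every family below is the $\Proj$ of a flat family of graded complete intersections with this freeness property. The sheaves $\cO(j)$ are then flat with Cohen--Macaulay fibers. So the reflexive powers of the relative dualizing sheaf commute with base change, and $dK+(n+1)S_G$ is trivial locally on the base. Wherever the fibers $(X,cS_G)$ are slc, we thus have a family of boundary polarized Calabi--Yau pairs in the sense of \cite{ABB}.

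We now fix a form $G_0\in\CC[z,s]$ of degree $d$. If $d=n+1$, take $G_0=z_1\cdots z_ms$.

If $(*)$ holds, let $r\in\{0,1,2,3\}$ be the residue of $d$ modulo $4$. When $r>0$, condition $(*)$ says that $cr<m$. In all cases we may fix a rational number $c'$ with $c<c'<1$ and $c'r\le m$. On $\AA^{m+1}\smallsetminus0$, the monomials of degree $d$ generate the unit ideal if $r=0$, and $(z_1,\dots,z_m)^r$ otherwise. This ideal is lc with coefficient $c'$. Since $c'<1$, Bertini's theorem on a log resolution lets us choose $G_0$ such that
\begin{equation}\label{eq-G0}
(\AA^{m+1}\smallsetminus0,\ c'\{G_0=0\})\ \text{ is lc.}
\end{equation}

\begin{defn}
If $(*)$ holds, a form $G\in A[z,s]$ of degree $d$ is \emph{good} if $G\equiv G_0$ modulo the irrelevant ideal $A_+$ and $(X(A),c'S_G)$ is slc. If $d=n+1$, the only good form is $G_0$.
\end{defn}

\begin{lem}\label{lem-good}
For every admissible $A$, the pair $(X(A),cS_{G_0})$ is slc, and a good form exists.
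\end{lem}

\begin{proof}
For the first claim, it suffices to show that $(\AA^{m+1},c\{G_0=0\})$ is lc. This is clear if $d=n+1$. Otherwise, take the stacky weighted blow-up of the origin, which is a line bundle over a weighted projective stack. The exceptional divisor has log discrepancy $m+4-cd=0$. So the crepant boundary is the zero section plus the pullback of a boundary which is lc by \eqref{eq-G0}.

For the second claim, we may assume $(*)$. Consider the linear system spanned by $G_0$ and the forms of degree $d$ in $A_+[z,s]$. We check that its base ideal is slc with coefficient $c'$ on the punctured cone.

Where $(z,s)\ne0$, this follows from \eqref{eq-G0}. At any other point, some element $\rho\in A$ of degree one or two is invertible. The base ideal contains a power of $\rho$, unless $\rho$ has degree two and $d$ is odd. In that case $m\ge1$, and the ideal contains $z_1\rho^{(d-1)/2}$, which suffices. By Bertini's theorem, a general member of the system is a scalar multiple of a good form.
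\end{proof}

\subsection*{An invariant of limits}
The next result is ($\star$). Its proof uses the description of a variety with a torus action by line bundles on a quotient, as in \cite{AH}.

\begin{prop}\label{prop-invariant}
Let $F,F'$ be forms of bidegree $(2,2)$ defining smooth curves $Z,Z'$, and let $\delta,\delta'$ be the restrictions of $\cO(1,-1)$ to these curves. Let $G,G'$ be good forms for $R/(F)$ and $R/(F')$. If
\[
(X(R/(F)),cS_G)\quad\text{and}\quad(X(R/(F')),cS_{G'})
\]
have a common limit, then some isomorphism $Z\cong Z'$ identifies the subgroups of $\Pic^0$ generated by $\delta$ and $\delta'$.
\end{prop}

\begin{proof}
We show that any limit of the first pair determines $Z$ and $\langle\delta\rangle$.

\emph{Step 1: the normalization.} Let $L_1,L_2$ be the restrictions of $\cO(1,0)$ and $\cO(0,1)$ to $Z$. For $u\in\ZZ^n$, set
\[
L_u=L_1^{u_1}\otimes L_2^{u_2},\qquad |u|=u_1+\dots+u_{n-1}+4u_n.
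\]
The total space of $L_1^{-1}\oplus L_2^{-1}$ is proper and birational over $\Spec R/(F)$. Hence the normalization of $X(R/(F))$ is
\[
Y=\Proj\bigoplus_{u\in\NN^n}H_u,\qquad H_u=H^0(Z,L_u)\cdot z_1^{u_3}\cdots z_m^{u_{n-1}}s^{u_n},
\]
graded by $|u|$. Let $T$ be the torus of dimension $n-1$ with character lattice $M=\{u:|u|=0\}$. It acts on $Y$. The open set where $x$, $y$, $s$ and all the $z_i$ are non-zero is the $T$-torsor
\[
P=\Spec_Z\bigoplus_{u\in M}L_u .
\]

\emph{Step 2: valuations of log discrepancy zero.} Let $\Delta_0\subset Y$ be the conductor, and let $\Delta_1=\Delta_0+\{z_1\cdots z_ms=0\}$. Then $K_Y+\Delta_1\sim0$. It is trivialized by the contraction of
\[
\operatorname{Res}\frac{dx_0\,dx_1\,dy_0\,dy_1}{F}\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_m}{z_m}\wedge\frac{ds}{s}
\]
with the Euler vector field, which is a $T$-invariant volume form on $P$. Compactify $P$ to a bundle of smooth complete toric varieties over $Z$. The form has simple poles along the whole boundary, which has simple normal crossings. So $(Y,\Delta_1)$ is lc, and its divisorial valuations of log discrepancy zero are of the form
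\[
\wt_\xi\Big(\sum_{u\in M}h_u\Big)=\min\{\langle u,\xi\rangle:h_u\ne0\},\qquad \xi\in\operatorname{Hom}(M,\QQ),
\]
where $h_u$ has weight $u$.

Let $v$ have log discrepancy zero for $(Y,\Delta_0+cS_G)$. If $d=n+1$, this pair is $(Y,\Delta_1)$. Otherwise $v(S_G)=0$, because $(Y,\Delta_0+c'S_G)$ is lc. Then $v$ has log discrepancy zero for $(Y,\Delta_0)$, and hence for $(Y,\Delta_1)$. In both cases $v=\wt_\xi$ for some $\xi$.

\emph{Step 3: the limits.} Let $(\cY,\cL)$ be a crepant test configuration, with components $W_1,\dots,W_k$. After taking a power, we may assume that $\cL$ restricts to $\cO(N)$ on $Y$, with $N$ sufficiently divisible.

By Step 2 and \eqref{eq-gauss}, there are linear functions $\ell_i$ on $\QQ^n$ with the following property. If $0\ne h\in H_u$ and $|u|=Nj$, then the rational section $t^eh$ of $\cL^j$ has order $e+\ell_i(u)$ along $W_i$. Moreover, the order of a sum of such terms with distinct $(e,u)$ is the minimum of their orders. As $\cY$ is normal, its section ring over $\AA^1$ is the sum of the $t^eH_u$ such that $N$ divides $|u|$ and $e+\ell_i(u)\ge0$ for all $i$.

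Dividing by the sections which vanish on $W=W_1$, we find
\[
W=\Proj\bigoplus_{u\in\sigma\cap\NN^n}H_u,\qquad \sigma=\{u\in\RR_{\ge0}^n:\ell_1(u)\le\ell_i(u)\text{ for all }i\}.
\]
The cone $\sigma$ has dimension $n$, since $W$ does. The ring is normal, being the intersection of a normal ring with valuation rings. So every limit has this form, with polarization a multiple of $\cO(1)$.

\emph{Step 4: recovering $P$.} Let $u$ lie in the interior of $\sigma$, so that $L_u$ is ample. For $0\ne h\in H_u$, the affine open set $\{h\ne0\}$ of $W$ is the restriction of $P$ to $\{h\ne0\}\subset Z$. The union of these open sets is $P$.

At a point of $W\smallsetminus P$, the weights $u$ for which $H_u$ does not vanish form a semigroup missing the interior of $\sigma$. They therefore lie in a proper face, and the point has infinite stabilizer. Thus $P$ is exactly the locus in $W$ where $T$ has finite stabilizers.

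The automorphism group of the polarized variety $W$ is a linear algebraic group. It contains $T$ as a maximal torus, because $W$ dominates $Z$ rationally and so is not toric. Maximal tori are conjugate. Hence $W$ determines $T$ and the torsor $P\to Z$ up to isomorphism, and with them the subgroup $\{L_u:u\in M\}$ of $\Pic(Z)$. The part of this subgroup in degree zero is $\langle\delta\rangle$.
\end{proof}

\subsection*{A conic bundle}
The non-degenerate bilinear forms
\begin{align*}
Q_1&=x_0y_0+x_1y_1, & Q_2&=\sqrt{-1}\,(x_0y_0-x_1y_1),\\
Q_3&=\sqrt{-1}\,(x_0y_1+x_1y_0), & Q_4&=x_0y_1-x_1y_0
\end{align*}
embed $\PP^1\times\PP^1$ in $\PP^3$ as the quadric $\sum Q_i^2=0$. The forms $\sum a_iQ_i^2$ make up a net, parametrized by the plane $\PP(\CC^4/\CC(1,1,1,1))$. Let $p_i$ be the point corresponding to $Q_i^2$.

The conics through $p_1,\dots,p_4$ form a pencil. Its singular members are the three line pairs $(a_i-a_j)(a_k-a_l)=0$ with $\{i,j,k,l\}=\{1,2,3,4\}$. Blow up the four points, and remove two of the three singular fibers from the resulting conic bundle, keeping
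\[
B_0=\{a_1=a_2\}\cup\{a_3=a_4\}.
\]
We obtain a morphism $\pi:B\to C$ as in Lemma \ref{lem-rigid}. Let $E_i\subset B$ be the exceptional curves, and let $B^\circ$ be their complement. For $b\in B^\circ$, let $F_b$ be the corresponding form, $Z_b$ its zero curve, and $A_b=R/(F_b)$.

If $b\in B^\circ\smallsetminus B_0$, then the $a_i$ are distinct, so $Z_b$ is smooth.

If $b\in B^\circ$ and $a_1=a_2$, then we may write $F_b=a_3Q_3^2+a_4Q_4^2$ with $a_3a_4\ne0$. Thus
\begin{equation}\label{eq-split}
F_b=Q'Q'',\qquad \langle Q',Q''\rangle=\langle x_0y_1,\,x_1y_0\rangle .
\end{equation}
This pencil has two reduced base points, so $Z_b$ is nodal. The same holds when $a_3=a_4$, after exchanging $y_0$ and $y_1$. By Lemma \ref{lem-admissible}(1), $A_b$ is admissible for every $b\in B^\circ$.

Along $E_i$ we use the usual replacement of a double quadric by a double cover; compare \cite{Sha,ADL2}. Near $p_i$, normalize the coordinates so that $a_i=1$ and $\sum_{j\ne i}a_j=0$. Let $N_i\subset B$ be the preimage of this affine chart, with the other exceptional curves removed. Choose $j\in\{1,2\}$ and $k\in\{3,4\}$ different from $i$, and set $\tau=a_j-a_k$. The line $a_j=a_k$ has been removed from $B$, so $\tau$ is an equation of $E_i$ on $N_i$. We can therefore write
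\[
F=Q_i^2+\tau h,\qquad h=\sum_{l\ne i}e_lQ_l^2,
\]
where the $e_l$ are regular functions on $N_i$ with sum zero and no common zero. On the smooth double cover $\widetilde N_i=\{\varepsilon^2=\tau\}$, consider the family of algebras
\begin{equation}\label{eq-chart}
R[w]/(Q_i-\varepsilon w,\ w^2+h).
\end{equation}
It is equivariant for $(\varepsilon,w)\mapsto(-\varepsilon,-w)$, and where $\varepsilon\ne0$ it is the pullback of the family $A_b$.

On the conic $\{Q_i=0\}$, the form $h$ cuts out four distinct points if the $e_l$ are distinct, and two double points otherwise. By Lemma \ref{lem-admissible}(2), the fibers of \eqref{eq-chart} over $\varepsilon=0$ are admissible too.

\begin{cor}\label{cor-contract}
Let $g:B\to V$ be a morphism to an algebraic space which is constant on $B_0$. Then there are $b,b'\in B^\circ\smallsetminus B_0$ with $g(b)=g(b')$ such that $(X(A_b),cS_G)$ and $(X(A_{b'}),cS_{G'})$ have no common limit, for any good forms $G,G'$.
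\end{cor}

\begin{proof}
By Lemma \ref{lem-rigid}, $g$ is constant on some smooth fiber of $\pi$. Fix a point $b\in B^\circ$ of this fiber. It suffices to show that only countably many $b'\in B^\circ\smallsetminus B_0$ satisfy the conclusion of Proposition \ref{prop-invariant}.

Given such a $b'$, identify $Z_{b'}$ with $Z_b$ so that $\delta'=\delta^k$ for some $k\in\ZZ$. Translations act transitively on $\Pic^2$ and trivially on $\Pic^0$. So we may assume that $Z_{b'}$ is embedded by $L_1$ and $L_1\otimes\delta^{-k}$. Thus $Z_{b'}$ lies in one of countably many orbits of $\PGL_2\times\PGL_2$.

Each such orbit meets the net in a finite set. Indeed, the pencil of quadrics in $\PP^3$ through $Z_{b'}$ has the distinguished member $\sum Q_i^2$ and the four singular members $\sum_i(a_i-a_j)Q_i^2$. These determine $(a_1,\dots,a_4)$ up to order and an affine transformation.
\end{proof}

\subsection*{Inseparable pairs}
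For $b\in B^\circ$, define the hypersurface pair
\[
K_b=\big(\PP^n,\ c\{G_0(z,F_b(x,y))=0\}\big).
\]
Its isomorphism class does not depend on the scaling of $F_b$, which can be absorbed in $x$.

\begin{lem}\label{lem-families}
Let $b\in B^\circ$. Then $K_b$ belongs to $\cP^{\K}$. Let $A=A_b$, or suppose that $b\in B_0$ and let $A=A_\infty$. Let $G\in A[z,s]$ be good or equal to $G_0$. Then $K_b$ and $(X(A),cS_G)$ are the special fibers of two families in $\cP^{\CY}$ over a neighborhood of $0\in\AA^1$ which are isomorphic away from $0$.
\end{lem}

\begin{proof}
Lift $G$ to a polynomial. If $A=A_b$, take the family
\[
\{F_b=t^4s\}\subset\PP(1^{n+1},4)\times\AA^1
\]
with the divisor $\{G=0\}$. Its special fiber is $(X(A_b),cS_G)$, which is slc, so the nearby fibers are slc. For $t\ne0$, the substitution $(x,y)\mapsto(tx,ty)$ identifies it with the family of hypersurfaces
\[
\{G(tx,ty,z,F_b)=0\}\subset\PP^n .
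\]
The fiber of this second family at $t=0$ is $K_b$.

When $G=G_0$, the second family is constant, so $K_b$ is lc. Any lc pair $(\PP^n,cS)$ lies in $\cP^{\K}$. Indeed, the $\beta$-invariant of a valuation for $(\PP^n,(1-\epsilon)cS)$ is $(1-\epsilon)\ld+\epsilon\beta_{\PP^n}$. This is non-negative because $\PP^n$ is K-semistable, and the Fujita--Li criterion applies (see \cite[\S2.1]{ADL2}).

If $A=A_\infty$, we may assume \eqref{eq-split}. Take the family
\[
\{Q'=tq_1,\ \ Q''=tq_2,\ \ q_1q_2=t^2s\}\subset\PP(1^{n+1},2,2,4)\times\AA^1
\]
with the divisor $\{G=0\}$. By \eqref{eq-split}, its special fiber is $(X(A_\infty),cS_G)$. For $t\ne0$, the same substitution identifies it with
\[
\{G(tx,ty,tQ',tQ'',z,F_b)=0\}\subset\PP^n ,
\]
whose fiber at $t=0$ is again $K_b$. All of these pairs are degenerations of hypersurface pairs, so they lie in $\cP^{\CY}$.
\end{proof}

\subsection*{Non-existence}

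\begin{prop}\label{prop-wall}
Suppose that $(*)$ holds. Let $V$ be a separated algebraic space, and let $\phi^{\K}:\cP^{\K}\to V$ and $\phi^{\KSBA}:\cP^{\KSBA}\to V$ be morphisms which agree on $\cP$. Then $\phi^{\KSBA}$ identifies two pairs with no common limit.
\end{prop}

\begin{proof}
Since $\cP$ is dense and $V$ is separated, the two morphisms agree at every point of $\cP^{\K}\cap\cP^{\KSBA}$. If $G$ is good, then the pair $(X(A),cS_G)$ of Lemma \ref{lem-families} lies in $\cP^{\KSBA}$. Both substacks are open. So that lemma and separatedness give
\begin{equation}\label{eq-identify}
\phi^{\K}(K_b)=\phi^{\KSBA}(X(A),cS_G)
\end{equation}
whenever $G$ is good and either $A=A_b$, or $b\in B_0$ and $A=A_\infty$.

The pairs $K_b$ form a family locally on $B^\circ$, so $g(b)=\phi^{\K}(K_b)$ defines a morphism $g:B^\circ\to V$. We claim that it extends to $B$.

Let $b_0\in E_i$, and let $\tilde b_0\in\widetilde N_i$ be the point above it. By Lemma \ref{lem-good}, there is a polynomial $G\in R[w,z,s]$ which is good for the fiber of \eqref{eq-chart} at $\tilde b_0$. It remains good on a neighborhood of $\tilde b_0$, which we may take to be stable under the covering involution. We obtain a morphism from this neighborhood to $\cP^{\KSBA}$, and hence to $V$.

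By \eqref{eq-identify}, this morphism is the pullback of $g$ where $\varepsilon\ne0$. It is therefore invariant under the involution. Quotients by finite groups are universal for morphisms to algebraic spaces \cite[Theorem 6.6]{Alp}, so it descends to a neighborhood of $b_0$. These local extensions glue because $V$ is separated, which proves the claim.

Now apply \eqref{eq-identify} with $A=A_\infty$ and one fixed good form. The right side does not depend on $b$. So $g$ is constant on $B_0\cap B^\circ$, and hence on $B_0$. The result follows from Corollary \ref{cor-contract} and \eqref{eq-identify}.
\end{proof}

\begin{prop}\label{prop-cy}
Every morphism $\phi$ from $\cP^{\CY}$, or from its seminormalization, to an algebraic space $V$ identifies two pairs with no common limit.
\end{prop}

\begin{proof}
All the families we use have smooth bases, so they lift to the seminormalization. By Lemmas \ref{lem-good} and \ref{lem-families}, the pairs $(X(A_b),cS_{G_0})$ form a family in $\cP^{\CY}$ over $B^\circ$. This gives a morphism $g:B^\circ\to V$.

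With the same form $G_0$, the algebras \eqref{eq-chart} give an equivariant family over $\widetilde N_i$. The induced morphism $\widetilde N_i\to V$ is invariant, so it descends to $N_i$. It agrees with $g$ on $N_i\cap B^\circ$, because the two families agree on the \'etale double cover. Thus $g$ extends to $B$.

Let $b\in B_0\cap B^\circ$, and assume \eqref{eq-split}. Consider the family
\[
\{Q'=tq_1,\ \ Q''=tq_2,\ \ q_1q_2=0\}
\]
with the divisor $\{G_0=0\}$. Its fiber is $(X(A_b),cS_{G_0})$ for $t\ne0$, and $(X(A_\infty),cS_{G_0})$ for $t=0$. So $\phi$ identifies these two pairs, and $g$ is constant on $B_0$.

Finally, let $b\in B^\circ$ and let $G$ be good. The forms $G(tx,ty,z,s)$ degenerate $(X(A_b),cS_G)$ isotrivially to $(X(A_b),cS_{G_0})$. Hence $\phi(X(A_b),cS_G)=g(b)$, and Corollary \ref{cor-contract} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that a wall $\cV$ admits a separated good moduli space, and let $\cV'\to V'$ be as in Theorem B. By part (1) of that theorem, both $\cP^{\K}$ and $\cP^{\KSBA}$ map to $\cV'$. Proposition \ref{prop-wall} then produces two Calabi--Yau points with the same image in $V'$ and no common limit. This contradicts part (2) of Theorem B.

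Next, suppose that an open substack of finite type of $\cP^{\CY}$ contains $\cP^{\K}$ and $\cP^{\KSBA}$ and has a separated good moduli space. As in the proof of Theorem B, two points in the same fiber degenerate along $\Theta$ to the closed point of that fiber. They are thus S-equivalent, and Lemma \ref{lem-sequiv} contradicts Proposition \ref{prop-wall}. This proves (1).

The first assertion of (2) follows from Proposition \ref{prop-cy} and Lemma \ref{lem-sequiv}. The second follows because the fibers of an asymptotically good moduli space are the S-equivalence classes \cite[\S1.1]{BL}.
\end{proof}

\appendix
\section{}

We collect three examples which explain the form of the two theorems.

\subsection*{Separatedness in Theorem A}

\begin{example}
Let $d>n+1$. The stacks $\cP^{\K}$ and $\cP^{\KSBA}$ each have a proper good moduli space (see \cite[\S1]{ABB}), and the second is Deligne--Mumford. Their intersection consists of the klt pairs. For such a pair, $(X,(c-\epsilon)S)$ is K-stable \cite[\S1]{BL}, so the intersection is saturated in both stacks. The two good moduli spaces therefore glue to a good moduli space of $\cP^{\K}\cup\cP^{\KSBA}$ \cite[Proposition 7.9]{Alp}. Thus separatedness cannot be omitted from part (1).
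\end{example}

\subsection*{The dimension in Theorem A}

\begin{example}
For $n=2$, the counterpart of our cones is the cone over a smooth plane cubic $Z$. The torus $T$ now has rank one, and the bundles $L_u$ are powers of a single ample line bundle on $Z$. The only one of degree zero is trivial, so the invariant of Proposition \ref{prop-invariant} records nothing beyond $Z$. This is consistent with the existence theorems of \cite{ABB,BL}.
\end{example}

\subsection*{The open substack in Theorem B}

\begin{example}
Let $d=n+1$. Let $\AA^8$ be the space of forms $F$ of bidegree $(2,2)$ in which $x_0^2y_0^2$ has coefficient one, and let $\GG_m$ act by scaling $x_1$ and $y_1$. The hypersurfaces $\{F=0\}\subset\PP(1^{n+1},4)$, with the divisor $\{z_1\cdots z_ms=0\}$, make $\cV=[\AA^8/\GG_m]$ into a stack of polarized pairs.

Its good moduli space is a point, since every member degenerates to the non-reduced hypersurface $\{x_0^2y_0^2=0\}$. By Corollary \ref{cor-contract}, it has Calabi--Yau points with no common limit. So one cannot always take $\cV'=\cV$.
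\end{example}

\end{document}
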